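\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{framework}[theorem]{Framework}
\newtheorem{question}[theorem]{Question}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\eop}{\nobreak\hfill$\blacksquare$\par\medskip}
\newcommand{\cop}{\mathop{\bigcirc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Coproducts of Skew Fields, Amenability and Uniqueness of the Factors}
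\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isomorphism problem for Cohn's coproducts (free products) of finitely many amenable skew fields over an algebraically closed field: the coproduct determines its factors up to order and isomorphism. This covers all commutative fields and all quotient skew fields of domains of finite Gelfand--Kirillov dimension. The main step holds over any ground field. It says that an amenable subfield of an arbitrary coproduct is conjugate into a factor, unless it is algebraic or finite-dimensional over the function field of a curve. Factors that are function fields of curves cannot be located up to conjugacy in general, and we recover them from a polarized abelian variety attached to the coproduct. As an application, free variables can be cancelled from amenable skew fields.
\end{abstract}

\section{Introduction}

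Cohn's theory of free ideal rings \cite{Coh71,Coh95} associates with any family of skew fields $(D_i)_{i\in I}$ over a commutative field $k$ a new skew field $\cop_{i\in I}D_i$, their \dfn{coproduct}. It plays the part that the free product plays for groups. The first example is the free skew field $k(x_1)\circ\cdots\circ k(x_r)$ of noncommutative rational functions.

By Kurosh's theorem \cite{Kur34}, a free product of freely indecomposable groups determines its factors. This article is about the corresponding isomorphism problem for skew fields: does a coproduct determine its factors? The proof for groups does not carry over. The elements of a coproduct are rational expressions with nested inverses, so that arguments with reduced words are not available. Moreover the expected subfield theorem is false: Derksen and Vol\v{c}i\v{c} \cite{DV25} have found subfields of a free skew field that are not free.

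\medskip
Some hypothesis is needed, since the factors could be coproducts themselves. Ours is \dfn{amenability}, the linear form of F{\o}lner's condition studied by Elek \cite{Ele06} (Definition~\ref{def:amenable}). All isomorphisms are understood to be $k$-linear. In its simplest form, our result reads:

\begin{theorem}\label{th:main}
Let $k$ be algebraically closed, and let $D_1,\dots,D_n$ and $D'_1,\dots,D'_m$ be amenable skew fields over $k$, all different from $k$. Then
\begin{equation}
D_1\circ\cdots\circ D_n\ \simeq\ D'_1\circ\cdots\circ D'_m
\end{equation}
if and only if $n=m$ and there is a permutation $\theta$ such that $D_i\simeq D'_{\theta(i)}$ for all $i$.
\end{theorem}

The hypothesis is satisfied by most of the skew fields that occur in noncommutative algebraic geometry. A domain whose finitely generated subalgebras have subexponential growth is amenable, and an amenable domain has an amenable Ore quotient skew field \cite[\S2]{Ele06}. This accounts for the commutative fields, the Weyl skew fields, and the quotient skew fields of quantum tori, of Sklyanin algebras and of enveloping algebras of finite-dimensional Lie algebras. The group algebra of an amenable group gives another example whenever it is a domain. We make no assumption of finite generation, and none on the characteristic.

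Call a skew field \dfn{one-dimensional} if it has finite dimension over its centre, and the centre is finitely generated of transcendence degree $1$ over $k$. Call it \dfn{large} if it is neither one-dimensional nor algebraic over $k$. Our substitute for Kurosh's subgroup theorem is:

\begin{theorem}[Th.~\ref{th:amenable}]\label{th:conj}
Let $k$ be any field and $(D_i)_{i\in I}$ any family of skew fields over $k$. Every large amenable subfield of $\cop_{i\in I}D_i$ is contained in a conjugate $uD_iu^{-1}$ of a factor.
\end{theorem}

The closest earlier work is Schofield's \cite[Part~II]{Sch85}. He studied the finite-dimensional subalgebras, the commutative subfields and the centralizers in a coproduct. He also used the bimodule of differentials of Bergman and Dicks \cite{BD78} to show that the rank of a free skew field is an invariant (see also \cite[\S5.8]{Coh95}). Over an algebraically closed field, this is the case of Theorem~\ref{th:main} where every factor is $k(x)$. Elek \cite{Ele06,Ele17} proved that free skew fields of rank at least $2$ are not amenable; Theorem~\ref{th:conj} shows that they have no large amenable subfield at all. To our knowledge, Theorem~\ref{th:main} is new even for commutative factors.

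\medskip
One-dimensional subfields have to be excluded from Theorem~\ref{th:conj}, even when they are factors of some other decomposition.

\begin{example}\label{ex:shear}
The free skew field on $x,y$ has the three decompositions
\begin{equation}
k(x)\circ k(y)=k(x)\circ k(x+y)=k(x+y)\circ k(y).
\end{equation}
By Lemma~\ref{lem:malnormal}, applied to the last two, $k(x+y)$ is conjugate neither into $k(x)$ nor into $k(y)$.
\end{example}

For the large factors, on the other hand, we obtain conjugacy, over any field and for any number of factors.

\begin{theorem}[Conjugacy of the large factors]\label{th:large}
Let $k$ be any field, and let $\Theta:\cop_{i\in I}D_i\to\cop_{j\in I'}D'_j$ be an isomorphism between coproducts of amenable skew fields. There is a bijection $\theta$ between the indices of the large factors on the two sides such that $\Theta(D_i)$ is conjugate to $D'_{\theta(i)}$.
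\end{theorem}

Here are two consequences. The first one has no hypothesis on the factors.

\begin{corollary}\label{cor:GK}
Let $A$ be a subalgebra of a coproduct of skew fields over $k$. If $A$ is not algebraic over $k$ and $1<\mathrm{GKdim}\,A<\infty$, then $A$ is conjugate into a factor. So is every commutative subfield of transcendence degree at least $2$.
\end{corollary}

\begin{corollary}[Cancellation]\label{cor:cancel}
Let $k$ be algebraically closed, let $E,E'$ be amenable, and let $U$ be a free skew field of finite rank. If $E\circ U\simeq E'\circ U$, then $E\simeq E'$.
\end{corollary}

For instance, two varieties whose function fields become isomorphic after the adjunction of $r$ free variables are birational. With commuting variables this fails, as there are stably rational varieties that are not rational \cite{BCSS85}.

\medskip
The proof of Theorem~\ref{th:conj} uses the derivations $D\to D\otimes D$ that come with a decomposition of $D$. Several of the techniques have a history in operator algebras, where Kurosh-type theorems go back to Ozawa \cite{Oza06}. Proposition~\ref{prop:inner} is an algebraic form of the intertwining argument of Ioana, Peterson and Popa \cite{IPP08}. The vanishing of a first $L^2$-cohomology as a means of forcing an object into a free factor was used by Peterson \cite{Pet09} for II$_1$ factors, and by Alvarez and Gaboriau \cite{AG12} for measured equivalence relations. In our setting, amenability makes the derivations inner over a regular ring of the kind considered in \cite{Ele17}. The main work is to show that the implementing vector has no pole, unless the subfield is one-dimensional. We do this by an argument modelled on the proof of L\"uroth's theorem.

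In view of Example~\ref{ex:shear}, function fields of curves need a different treatment. We show that a class in $K_0(D\otimes D^{\op})$ determines the product of their Jacobians together with its polarization. Polarized Jacobians were introduced as birational invariants by Clemens and Griffiths \cite{CG72}; see \cite{BT16} for a version in terms of noncommutative motives.

\medskip
The general uniqueness statement is Theorem~\ref{th:unique}, which also allows some non-amenable factors. Theorems~\ref{th:main} and~\ref{th:large} and the two corollaries are deduced in Section~\ref{sec:cor}.

\section{Coproduct Decompositions}

\subsection{Generalities}\label{sec:gen}

All rings are $k$-algebras, all homomorphisms and derivations are $k$-linear, and $\otimes$ means $\otimes_k$. A \dfn{subfield} is a skew subfield containing $k$. Modules are left modules unless otherwise stated, and $A$--$B$-bimodules are identified with $A\otimes B^{\op}$-modules.

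We recall Cohn's construction \cite[Ch.~4, 5]{Coh95}. The coproduct $R$ of skew fields $(D_i)_{i\in I}$ in the category of $k$-algebras is a free ideal ring. In particular, submodules of free $R$-modules are free. It embeds in its universal skew field of fractions $D=\cop_{i\in I}D_i$, and the $D_i$ are the \dfn{factors} of $D$. Let $\Sigma$ be the set of square matrices over $R$ that are invertible over $D$. Then $R\to D$ is universal among the homomorphisms that invert $\Sigma$, and each element of $D$ is an entry of $\sigma^{-1}$ for some $\sigma\in\Sigma$. The construction commutes with passing to opposite rings.

\begin{lemma}\label{lem:sub}
A skew field with a large subfield is large.
\end{lemma}
Proof: Let $E'$ be one-dimensional with centre $Z'$, and let $E\subset E'$ be a subfield containing a transcendental element $a$. We have to see that $E$ is one-dimensional. The commutative field $Z'(a)$ is finite over $k(a)$. So $E'$, and hence $E$, has finite right dimension over $k(a)$. As $E$ satisfies a polynomial identity, it is finite-dimensional over its centre $Z$, by Kaplansky's theorem. Now $Z(a)$ is finite over both $Z$ and $k(a)$. Therefore $Z$ is finitely generated of transcendence degree $1$.\eop

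\subsection{Differentials}

For an algebra $A$, let $\mu:A\otimes A\to A$ be the multiplication, let $\Omega(A)=\ker\mu$, and let $dx=x\otimes1-1\otimes x$. The bimodule structure is $x(u\otimes v)y=xu\otimes vy$. For $A=R$ or $A=D$, put
\begin{equation}
\Omega_i(A)=\ker\bigl(A\otimes A\to A\otimes_{D_i}A\bigr)\simeq A\otimes_{D_i}\Omega(D_i)\otimes_{D_i}A.
\end{equation}

\begin{lemma}[{\cite{BD78}, \cite[Ch.~10]{Sch85}}]\label{lem:omega}
For $A=R$ and for $A=D$, one has $\Omega(A)=\bigoplus_{i\in I}\Omega_i(A)$.
\end{lemma}
Proof: Let $X$ be an $A$-bimodule. The bimodule maps from $\Omega(A)$, \textit{resp.} $\Omega_i(A)$, to $X$ are the derivations from $A$, \textit{resp.} $D_i$, to $X$. So we must check that derivations given on the $D_i$ extend uniquely to $A$. A derivation is a homomorphic section of the square-zero extension $A\ltimes X\to A$. The claim follows from the universal properties of $R$ and $D$, because a matrix that is invertible modulo a square-zero ideal is invertible.\eop

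We write $\Omega=\Omega(D)$ and $\Omega_i=\Omega_i(D)$. Let $\pi_i:\Omega\to\Omega_i$ be the projection, and consider the derivation
\begin{equation}
\delta_i=\pi_i\circ d:D\longrightarrow D\otimes D.
\end{equation}
It agrees with $d$ on $D_i$ and vanishes on the other factors, and $\sum_i\delta_i=d$. Since $x\otimes1=1\otimes x$ holds in $D\otimes_{D_i}D$ only for $x\in D_i$,
\begin{equation}\label{eq:constants}
\ker(d-\delta_i)=D_i.
\end{equation}
A derivation $\delta:D\to D\otimes D$ is \dfn{inner on} a subfield $E$ if there is $\xi\in D\otimes D$ such that $\delta(e)=e\xi-\xi e$ for all $e\in E$.

\subsection{Central Tensors}

The three lemmas below are elementary; compare \cite[Ch.~11]{Sch85} for centralizers in coproducts.

\begin{lemma}\label{lem:legs}
\begin{enumerate}
\item Let $B$ be a skew field, $V$ a right and $W$ a left $B$-space. Write $\xi\in V\otimes_BW$ as $\sum_{p=1}^rv_p\otimes w_p$ with $r$ minimal, and form the row $v=(v_p)$ and the column $w=(w_p)$. If $B$-linear endomorphisms $\varphi,\psi$ satisfy $(\varphi\otimes1)\xi=(1\otimes\psi)\xi$, then there is $\rho\in M_r(B)$ with $\varphi(v)=v\rho$ and $\psi(w)=\rho w$.
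\item Let $E$ be a skew field of infinite dimension over $k$, $V$ a left and $W$ a right $E$-module. No non-zero element of $V\otimes W$ commutes with $E$.
\end{enumerate}
\end{lemma}
Proof: By minimality, both $(v_p)$ and $(w_p)$ are linearly independent over $B$. Applying linear forms dual to the $w_p$ gives $\varphi(v)=v\rho$, and the independence of the $v_p$ then gives $\psi(w)=\rho w$. For item~2, take $B=k$: a non-zero central tensor would produce a non-zero $E$-submodule of $V$ of finite dimension over $k$.\eop

\begin{lemma}\label{lem:malnormal}
Let $u\in D\setminus\{0\}$. If $D_i\cap uD_ju^{-1}$ has infinite dimension over $k$, then $i=j$ and $u\in D_i$.
\end{lemma}
Proof: Let $E$ be the intersection and $\partial=d-\delta_i$. Put $\zeta=\partial u$ if $i=j$, and $\zeta=\partial u-u\otimes1$ otherwise. For $x\in E$ and $y=u^{-1}xu\in D_j$, applying $\partial$ to $xu=uy$ gives $x\zeta=\zeta y$. So $\zeta u^{-1}$ commutes with $E$, and $\zeta=0$. If $i\ne j$, this contradicts $\mu(\zeta)=-u$. If $i=j$, it gives $u\in D_i$ by (\ref{eq:constants}).\eop

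\begin{lemma}\label{lem:centralizer}
Let $C$ be the centralizer of a transcendental element $z\in D$. Either $C$ is one-dimensional, or every derivation $\delta:D\to D\otimes D$ is inner on $C$.
\end{lemma}
Proof: For $c\in C$, applying $\delta$ to $cz=zc$ gives
\begin{equation}\label{eq:commute}
c\delta(z)-\delta(z)c=z\delta(c)-\delta(c)z.
\end{equation}
Suppose first that $\delta(z)=z\xi-\xi z$ for some $\xi$. After subtracting an inner derivation we have $\delta(z)=0$. Then $\delta(c)$ commutes with $k(z)$, hence vanishes, for every $c\in C$.

Otherwise, note that $u\otimes v\mapsto v\otimes u$ identifies the quotient of $D\otimes D$ by $\{z\xi-\xi z\}$ with $D\otimes_{k(z)}D$. The image of $\delta(z)$ is a non-zero tensor $\sum v_p\otimes u_p$, which we write with minimal length. By (\ref{eq:commute}), $\sum v_pc\otimes u_p=\sum v_p\otimes cu_p$. Lemma~\ref{lem:legs} gives $v_1C\subset\sum v_pk(z)$. So $C$ is finite-dimensional over its central subfield $k(z)$.\eop

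\section{Theorems of Cohn, Bergman and Torelli}\label{sec:tools}

We collect here the known results that serve to handle the one-dimensional factors. None of them enters the proof of Theorem~\ref{th:conj}. A \dfn{torsion module} is an $R$-module isomorphic to $R^m/R^m\sigma$ with $\sigma\in\Sigma$.

\begin{theorem}[{\cite[\S3.2]{Coh06}, \cite{BD78}, \cite[Ch.~4]{Sch85}}]\label{th:cohn}
The torsion modules form an abelian category, with the usual kernels and cokernels, in which every object has finite length. Moreover $D\otimes_RD=D$ and $\Tor_1^R(D,D)=0$.
\end{theorem}

\begin{theorem}[{\cite[\S2]{Ber74}}]\label{th:bergman}
Let $A_1,\dots,A_n$ be rings containing a skew field $F$, and let $A$ be their ring coproduct amalgamated over $F$. Then $K_0(A)$ is the quotient of $\bigoplus_iK_0(A_i)$ by the relations $[A_i]=[A_j]$. If all the $A_i$ are left hereditary, so is $A$.
\end{theorem}

For two skew fields $E,F$, we set
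\begin{equation}
G(E,F)=K_0(E\otimes F^{\op})\big/\,\mathbb Z\,[E\otimes F^{\op}].
\end{equation}
This is a covariant functor of $E$ and of $F$. The dual $\Hom(P,E\otimes F^{\op})$ of a finitely generated projective module $P$ is a right $E\otimes F^{\op}$-module, \textit{i.e.} an $F\otimes E^{\op}$-module. We get natural maps $K_0(E\otimes F^{\op})\to K_0(F\otimes E^{\op})$ and $G(E,F)\to G(F,E)$, denoted by $\gamma\mapsto\gamma^*$.

Assume in the rest of this section that $k$ is algebraically closed. A \dfn{curve field} is the function field $K$ of a smooth projective curve $C_K$ over $k$. Let $J_K$ be the Jacobian, $\lambda_K$ its principal polarization, and $x_0\in C_K(k)$ a base point. For another curve field $F$, the ring $K\otimes F$ is the Dedekind domain obtained by removing the points of $C_K(k)$ from the curve $C_K\times_kF$. Therefore
\begin{equation}\label{eq:pic}
G(K,F)=\Pic(K\otimes F)=J_K(F)/J_K(k)=\Hom(J_F,J_K).
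\end{equation}
We fix the sign so that the maximal ideal of a point $x\in C_K(F)\setminus C_K(k)$ corresponds to $x-x_0$. The ideal $\Omega(K)$ of $K\otimes K$ then corresponds to the identity of $J_K$.

Transposing a correspondence between two curves replaces the associated $\varphi\in\Hom(J_F,J_K)$ by its adjoint $\varphi^\dagger=\lambda_F^{-1}\varphi^\vee\lambda_K$ (see \cite[\S6]{Mil86}). As dualizing also inverts line bundles,
\begin{equation}\label{eq:dagger}
\varphi^*=-\varphi^\dagger\qquad\text{for }\varphi\in G(K,F).
\end{equation}

\begin{theorem}[Torelli]\label{th:torelli}
A finite product of Jacobians of curves of positive genus, with the product polarization, determines the curves up to order and isomorphism.
\end{theorem}
For a single curve, see \cite[\S12]{Mil86}. The general case follows as in \cite[\S3]{CG72}. The theta divisor of the product is defined up to translation, and its irreducible components are the pull-backs of the theta divisors of the factors. Each polarized factor is recovered by dividing by the stabilizer of the corresponding component.

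\section{Rigid Skew Fields}

\subsection{Rigidity}

\begin{definition}\label{def:rigid}
A skew field $E$ is \dfn{rigid} if it is large and the image of every embedding of $E$ in a coproduct is contained in a conjugate of a factor.
\end{definition}

Clearly $E$ is rigid if and only if $E^{\op}$ is. Rigidity can be tested on the derivations $\delta_i$:

\begin{proposition}\label{prop:inner}
Let $E$ be a subfield of $D=\cop_{i\in I}D_i$ which is not algebraic over $k$. If every $\delta_i$ is inner on $E$, then $E$ is contained in a conjugate of a factor.
\end{proposition}
Proof: Write $\delta_i(e)=e\xi_i-\xi_ie$, and choose a transcendental $a\in E$. For all but finitely many $i$ we have $\delta_i(a)=0$, and then $\xi_i=0$ by Lemma~\ref{lem:legs}, applied to $k(a)$. The tensor $\sum_i\xi_i-1\otimes1$ commutes with $E$, so it vanishes too. Hence $\mu(\xi_i)\neq0$ for some $i$, which we now fix.

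The image of $\xi_i$ in $D\otimes_{D_i}D$ is non-zero, and it commutes with $E$ because $\delta_i$ takes its values in $\Omega_i$. Write it as $\sum_{p=1}^rv_p\otimes w_p$ with $r$ minimal. Lemma~\ref{lem:legs} gives a map $\rho:E\to M_r(D_i)$ with
\[
ev=v\rho(e),\qquad we=\rho(e)w,
\]
and $\rho$ is a homomorphism since the $v_p$ are right $D_i$-independent. The matrix $wv\in M_r(D)$ commutes with $\rho(E)$. Apply $\partial=d-\delta_i$ to all entries. As $\partial\rho(E)=0$, the matrix $\partial(wv)$ commutes with $\rho(E)$ as well. It lies in $M_r(D\otimes D)$, the tensor product of the space of columns with the space of rows, so it is zero by Lemma~\ref{lem:legs}.

By (\ref{eq:constants}), $w_1v_p\in D_i$ for all $p$. Thus all the $v_p$ lie in $w_1^{-1}D_i$, which forces $r=1$. Then $v_1^{-1}Ev_1=\rho(E)\subset D_i$.\eop

Together with Lemmas~\ref{lem:sub} and~\ref{lem:centralizer}, this gives a first family of examples.

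\begin{corollary}
A large skew field whose centre is not algebraic over $k$ is rigid.
\end{corollary}

\subsection{Amenability}

\begin{definition}[see \cite{Ele06}]\label{def:amenable}
A skew field $E$ is \dfn{left amenable} if, for every finite set $S\subset E$ and every $\epsilon>0$, there is a non-zero finite-dimensional $k$-subspace $W\subset E$ such that
\begin{equation}
\dim_k(W+SW)\le(1+\epsilon)\dim_kW.
\end{equation}
It is \dfn{amenable} if $E$ or $E^{\op}$ is left amenable.
\end{definition}

\begin{theorem}\label{th:amenable}
Every large amenable skew field is rigid.
\end{theorem}

By Proposition~\ref{prop:inner}, this follows from the next statement, proved in Section~\ref{sec:inner}.

\begin{theorem}\label{th:inner}
Let $E$ be a large, left amenable subfield of $D=\cop_{i\in I}D_i$. Then every $\delta_i$ is inner on $E$.
\end{theorem}

\begin{question}
If $E$ is large and amenable, is every derivation $E\to E\otimes E$ inner?
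\end{question}

\section{Uniqueness of the Factors}

Given two decompositions of the same skew field, a rigid factor of the first lies in a conjugate of a factor of the second, and conversely. As for groups, Lemma~\ref{lem:malnormal} turns these inclusions into equalities. Once the rigid factors are matched, the differentials relative to them form a bimodule that is common to the two decompositions. The remaining factors will be read off from its class in $K_0$.

\begin{framework}\label{frame}
Let $D=\cop_{i\in I}D_i=\cop_{j\in I'}D'_j$ be two decompositions such that\\
-- no factor is equal to $k$;\\
-- every large factor is rigid.\\
We denote by $I_0\subset I$ and $I'_0\subset I'$ the sets of indices of the large factors, and by $I_1$ and $I'_1$ their complements.
\end{framework}

If $k$ is algebraically closed, the factors indexed by $I_1$ and $I'_1$ are curve fields, by Tsen's theorem.

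\begin{theorem}\label{th:unique}
Consider two decompositions as in Framework~\ref{frame}.
\begin{enumerate}
\item There is a bijection $\theta:I_0\to I'_0$ such that $D_i$ is conjugate to $D'_{\theta(i)}$.
\item If $k$ is algebraically closed and $I,I'$ are finite, then every curve field of positive genus occurs equally often, up to isomorphism, among the $D_i$ and among the $D'_j$.
\item If in addition all the $D_i$ are amenable, then $|I|=|I'|$.
\end{enumerate}
\end{theorem}

Items~2 and~3 rest on the following computation. It is an instance of the localization sequence in $K$-theory \cite{Sch85,NR04}, and we give a direct proof in Section~\ref{sec:K}.

\begin{theorem}\label{th:K}
Let $k$ be algebraically closed, let $I$ be finite, and let $F$ be any skew field. The map
\begin{equation}
K_0(R\otimes F^{\op})\longrightarrow K_0(D\otimes F^{\op})
\end{equation}
is injective, and it is bijective if $F$ is a curve field. By Theorem~\ref{th:bergman}, the same then holds for the map $\bigoplus_iG(D_i,F)\to G(D,F)$.
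\end{theorem}

Theorem~\ref{th:unique} is proved in Section~\ref{sec:unique}. It leaves the following open.

\begin{question}
To what extent are the factors that are not large determined when $k$ is not algebraically closed, or when there are infinitely many factors?
\end{question}

\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

Amenability will be used only through the next proposition. Recall that a ring is \dfn{unit-regular} if each element $x$ can be written $xux$ with $u$ invertible.

\begin{proposition}\label{prop:Q}
Let $E$ be left amenable, let $F$ be any skew field, and let $\Lambda=F\otimes E^{\op}$. There is a homomorphism from $\Lambda$ to a non-zero ring $Q$ with the following properties.
\begin{enumerate}
\item Every injective endomorphism of a finitely generated submodule of $Q^n$ is surjective. In particular, $Q$ and $\Lambda$ have invariant basis number.
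\item If right multiplication by $\lambda$ is injective on $\Lambda$, then $\lambda$ is invertible in $Q$.
\item Let $\lambda_1,\lambda_2,\kappa_1,\kappa_2\in\Lambda$. Assume that, for $p_1,p_2\in\Lambda$, the relation $p_1\lambda_1+p_2\lambda_2=0$ implies $p_1\kappa_1+p_2\kappa_2=0$. Then there is $\eta\in Q$ such that $\lambda_1\eta=\kappa_1$ and $\lambda_2\eta=\kappa_2$ in $Q$.
\end{enumerate}
\end{proposition}
Proof: Choose a net of non-zero subspaces $W_\omega\subset E$, of finite dimensions $N_\omega$, such that $\dim(W_\omega+SW_\omega)/N_\omega\to1$ for every finite set $S$. Then
\[
W_\omega^S=\{w\in W_\omega: Sw\subset W_\omega\}
\]
has codimension $o(N_\omega)$ in $W_\omega$. View $F\otimes W_\omega$ as a left $F$-subspace of $\Lambda$, and let its endomorphisms act on the right. Define $Q$ as the quotient of $\prod_\omega\End_F(F\otimes W_\omega)$ by the proper ideal of the families of rank $o(N_\omega)$.

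Fix $F$-linear projections $\Lambda\to F\otimes W_\omega$. Let $T_\omega(\lambda)$ be right multiplication by $\lambda$ followed by the projection. If $\lambda\in F\otimes\mathrm{span}(S)$, then $xT_\omega(\lambda)=x\lambda$ for $x\in F\otimes W^S_\omega$. So $T_\omega(\lambda)T_\omega(\kappa)$ and $T_\omega(\lambda\kappa)$ agree on this subspace, and the $T_\omega$ define a homomorphism $\Lambda\to Q$.

The ring $M_n(Q)$ is a quotient of a product of matrix rings over $F$, so it is unit-regular. Hence injective endomorphisms of $Q^n$ are invertible, and finitely generated submodules of $Q^n$ are direct summands. Item~1 follows by extending the endomorphism by the identity on a complement.

In item~2, $T_\omega(\lambda)$ is injective on $F\otimes W_\omega^S$. It thus differs from an invertible endomorphism by one of rank $o(N_\omega)$.

In item~3, choose $S$ to serve for the four elements. By assumption,
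\[
p_1\lambda_1+p_2\lambda_2\longmapsto p_1\kappa_1+p_2\kappa_2\qquad(p_1,p_2\in F\otimes W^S_\omega)
\]
is a well-defined $F$-linear map between subspaces of $F\otimes W_\omega$. Extend it to an endomorphism $\eta_\omega$. Then $T_\omega(\lambda_j)\eta_\omega$ and $T_\omega(\kappa_j)$ agree on $F\otimes W_\omega^S$, so that $\eta=(\eta_\omega)$ is as required.\eop

The coproduct structure provides a finiteness property. Fix $i\in I$, and write $\pi=\pi_i$ and $\delta=\delta_i$. If $\sum x_py_p=0$, then $\sum x_p\otimes y_p=-\sum x_p\,dy_p$, and so
\begin{equation}\label{eq:pi}
\pi\Bigl(\sum x_p\otimes y_p\Bigr)=-\sum x_p\,\delta(y_p).
\end{equation}
Call a $k$-subspace $Y\subset D$ \dfn{closed} if $\pi$ maps $\Omega\cap(D\otimes Y)$ into $D\otimes Y$. Since $\pi$ is a bimodule map, $Yx$ is then closed for every $x\neq0$. If $1\in Y$, formula (\ref{eq:pi}) shows that $Y$ is closed if and only if $\delta(Y)\subset D\otimes Y$.

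\begin{lemma}\label{lem:closed}
For every $a\in D$, there is a non-zero closed subspace of $D$ which is a finite-dimensional right $k(a)$-space.
\end{lemma}
Proof: Consider the elements of $D$ that belong to a finite-dimensional closed $k$-subspace containing $1$. An element $x$ of a factor is one of them: take $k+kx$. Let $x\in Y$ and $x'\in Y'$, with $Y,Y'$ subspaces of this kind. Then
\[
x+x'\in Y+Y',\qquad xx'\in Yx'+Y',\qquad x^{-1}\in Yx^{-1}\ \ (x\ne0).
\]
These three spaces contain $1$ and are closed, the second one by the Leibniz rule. So the elements in question form a subfield containing the factors, which must be $D$.

Now take such a space $Y$ containing $a$, and put $K=k(a)$. We have $\delta(K)\subset K\delta(a)K\subset D\otimes YK$. By the Leibniz rule, $YK$ is closed.\eop

\subsection{Proof of Theorem~\ref{th:inner}}\label{sec:inner}

We keep the notation $\pi,\delta$ and assume that $\delta$ is not inner on $E$. We shall find a transcendental element $z\in D$ that centralizes $E$. This is a contradiction: the centralizer of $z$ would be one-dimensional by Lemma~\ref{lem:centralizer}, and large by Lemma~\ref{lem:sub}.

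\medskip
a) \textit{Extension of scalars.} Let $F=D\circ k(x_1)\circ k(x_2)$. By Lemma~\ref{lem:malnormal}, a central element of $F$ lies in $k(x_1)\cap k(x_2)=k$. So $F$ is a skew field containing $D$ with centre $k$. Hence $\Lambda=F\otimes E^{\op}$ is simple, and it embeds in the ring $Q$ of Proposition~\ref{prop:Q}. In $\Lambda$, we write $f$ for $f\otimes1$ and $e'$ for $1\otimes e$.

Choose a transcendental $a\in E$, and put $K=k(a)$ and $t=a'$. The subring $\Lambda_0=F\otimes K$ of $\Lambda$ is simple. It is a localization of the polynomial ring $F[t]$. Its Ore quotient skew field is $L=F(t)$, in which the centralizer of $F$ is $k(t)$. Since $\Lambda$ is a free right $\Lambda_0$-module, the non-zero elements of $\Lambda_0$ are invertible in $Q$. Thus $L\subset Q$.

For a right $E$-space $M$, the $\Lambda$-module $F\otimes M$ is free, and we set $M_Q=Q\otimes_\Lambda(F\otimes M)$. This is an exact functor of $M$. We have $F\otimes M\subset M_Q$, and $M'_Q\cap(F\otimes M)=F\otimes M'$ for every subspace $M'\subset M$. The same holds for right $K$-spaces $Y$, with $Y_L=L\otimes_{\Lambda_0}(F\otimes Y)$.

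Finally, $\mu$ extends to the multiplication $F\otimes D\to F$. Its kernel is $\Omega_F=F\otimes_D\Omega$, to which we extend $\pi$ as a map of $F$--$D$-bimodules.

\medskip
b) \textit{The derivation is inner over $Q$.} Let $b\in E$. If $p_1(a-a')+p_2(b-b')=0$ in $\Lambda$, then $p_1\,da+p_2\,db=0$ in $\Omega_F$, and applying $\pi$ gives $p_1\delta(a)+p_2\delta(b)=0$. Use item~3 of Proposition~\ref{prop:Q} in each coordinate of the free module $F\otimes D$. We get $\eta\in D_Q$ with $(a-a')\eta=\delta(a)$ and $(b-b')\eta=\delta(b)$. Since $a-a'$ is invertible in $Q$, the vector $\eta$ does not depend on $b$:
\begin{equation}\label{eq:eta}
\delta(e)=(e-e')\eta\qquad\text{for all }e\in E.
\end{equation}
We have $\eta\notin F\otimes D$. Otherwise, a left $D$-linear retraction $F\to D$, applied to (\ref{eq:eta}), would show that $\delta$ is inner on $E$.

Define an $F$-linear map $\Pi:F\otimes D\to D_Q$ by
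\begin{equation}
\Pi(x\otimes y)=xy\,\eta-x\,\delta(y).
\end{equation}
It extends $\pi$, by (\ref{eq:pi}). It is $\Lambda$-linear, since for $e\in E$
\[
\Pi(x\otimes ye)=xy\bigl(e\eta-\delta(e)\bigr)-x\,\delta(y)\,e=e'\,\Pi(x\otimes y).
\]
So it extends to a $Q$-linear endomorphism $\Pi$ of $D_Q$. For $\xi\in F\otimes D$, we have $\Pi(\xi)\equiv\mu(\xi)\eta$ modulo $F\otimes D$, whence
\begin{equation}\label{eq:pole}
\Pi(\xi)\in F\otimes D\iff\mu(\xi)=0.
\end{equation}

\medskip
c) \textit{A ring of matrices over $F(t)$.} Among the non-zero closed right $K$-subspaces of $D$, choose $Y$ of minimal dimension $n$. By Lemma~\ref{lem:closed}, $n$ is finite. Let
\[
\nu:Y\otimes_KE\longrightarrow D
\]
be the multiplication, let $U$ be its kernel, and let $M=YE$ be its image. A $K$-basis of $Y$ identifies $F\otimes Y\subset Y_L\subset(Y\otimes_KE)_Q$ with the spaces of rows $\Lambda_0^n\subset L^n\subset Q^n$. Matrices will act on the right.

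As $Y$ is closed, $\pi$ maps the $\Lambda_0$-module $N=\Omega_F\cap(F\otimes Y)$ into $F\otimes Y$. The quotient $(F\otimes Y)/N$ has dimension $1$ over $F$, so each of its elements has a non-zero annihilator in $\Lambda_0$. Hence $L\otimes_{\Lambda_0}N=L^n$, and there is a unique matrix $P\in M_n(L)$ with $\pi(\xi)=\xi P$ for $\xi\in N$. Since $N$ generates the $Q$-module $Q^n$,
\begin{equation}\label{eq:intertwine}
\nu_Q(\xi P)=\Pi(\nu_Q(\xi))\qquad\text{for all }\xi\in Q^n.
\end{equation}
The kernel of $\nu_Q$ is $U_Q$. Consider the ring
\begin{equation}
\cS=\{g\in M_n(L):\ U_Q\,g\subset U_Q\}.
\end{equation}
It contains $P$, by (\ref{eq:intertwine}). It contains the scalar matrices $f\in F$, because $U_Q$ is generated by rows with entries in $E^{\op}$, and these entries commute with $F$.

\medskip
d) \textit{The ring $\cS$ is simple.}

d-1) The only $L$-subspaces of $L^n$ that are invariant under $\cS$ are $0$ and $L^n$. Indeed, an invariant subspace is stable under $\xi\mapsto f^{-1}\xi f$ for every non-zero $f\in F$. Its reduced echelon basis is unique, hence fixed by these maps, and so has its entries in $k(t)$. The subspace is therefore $Y'_L$ for some $K$-subspace $Y'\subset Y$. For $\xi\in\Omega\cap(D\otimes Y')$, we have
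\[
\pi(\xi)=\xi P\in Y'_L\cap(D\otimes Y)=D\otimes Y'.
\]
So $Y'$ is closed, and $Y'=0$ or $Y'=Y$ by minimality.

Two consequences will be needed. First, $\cS$ has no non-zero nilpotent right ideal $\mathfrak r$, since $L^n\mathfrak r$ spans $L^n$ whenever $\mathfrak r\neq0$. Second, a non-zero ideal $\mathfrak a$ has zero left annihilator, since $\{\xi:\xi\mathfrak a=0\}$ is a proper invariant subspace.

d-2) Let $h\in\cS$ satisfy $L^n=\ker h\oplus\mathrm{im}\,h$. Let $h^\#\in M_n(L)$ be zero on $\ker h$ and inverse to $h$ on $\mathrm{im}\,h$. It commutes with $h$, and $h^2h^\#=h$ and $h(h^\#)^2=h^\#$. We claim that $h^\#\in\cS$. The matrix $h$ maps the finitely generated module $U_Qh$ into itself, and does so injectively because $h^2h^\#=h$. By item~1 of Proposition~\ref{prop:Q}, $U_Qh=U_Qh^2=U_Qh^3$. Hence
\[
U_Qh^\#=U_Qh\,(h^\#)^2=U_Qh^3(h^\#)^2=U_Qh\subset U_Q.
\]

d-3) Let $\mathfrak a$ be a non-zero ideal of $\cS$, and let $\varepsilon\in\mathfrak a$ be an idempotent of maximal rank, possibly zero. Let $g\in(1-\varepsilon)\mathfrak a(1-\varepsilon)$. By Fitting's lemma, d-2) applies to $h=g^n$. Then $hh^\#$ is an idempotent of $\mathfrak a$ orthogonal to $\varepsilon$. By maximality it is zero, and so $g^n=0$. By Levitzki's theorem, a nil subring of $M_n(L)$ is nilpotent. Thus $(1-\varepsilon)\mathfrak a(1-\varepsilon)$ is nilpotent, and so is the right ideal $(1-\varepsilon)\mathfrak a$. By d-1), we get $(1-\varepsilon)\mathfrak a=0$ and then $\varepsilon=1$. Hence $\mathfrak a=\cS$.

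\medskip
e) \textit{The centre of $\cS$ contains a transcendental element.}

e-1) The right $F$-space $\cS$ has infinite dimension. If not, a finite basis has a common left denominator, and so
\[
\{p\in\Lambda_0:\ p\,\cS\subset M_n(\Lambda_0)\}
\]
is non-zero. This set is a two-sided ideal of $\Lambda_0$, because $F\cS=\cS$ and $k(t)$ is central. As $\Lambda_0$ is simple, $\cS\subset M_n(\Lambda_0)$. In particular $P\in M_n(\Lambda_0)$, and (\ref{eq:intertwine}) gives $\Pi(1\otimes y)\in F\otimes D$ for all $y\in Y$. For $y\neq0$, this contradicts (\ref{eq:pole}).

e-2) Choose $n^2+1$ elements $g_j\in\cS$ that are right $F$-independent. They are right $L$-dependent, so $\sum_jg_jp_j(t)=0$ for some polynomials $p_j\in F[X]$, not all zero. The polynomial $\sum_jg_jp_j(X)\in\cS[X]$ is non-zero, by the independence of the $g_j$. Since $t$ is central in $M_n(L)$, the polynomials of $\cS[X]$ vanishing at $t$ form an ideal, and we have just seen that this ideal is non-zero.

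The leading coefficients of its elements of least degree form, with $0$, an ideal of the simple ring $\cS$. So one of these elements, say $q$, is monic. For $g\in\cS$, the polynomial $gq-qg$ has smaller degree and vanishes at $t$, hence is zero. Thus the coefficients of $q$ are central in $\cS$. They are not all algebraic over $k$, since $t$ is not. Let $s$ be a transcendental one.

\medskip
f) \textit{Conclusion.} The matrix $s$ commutes with $F$. So it has its entries in $k(t)$, and it comes from a $K$-linear endomorphism of $Y$, again denoted by $s$. It preserves $U_Q$, hence $U$. It therefore induces an $E$-linear endomorphism $\bar s$ of $M$, with $\bar s(ye)=s(y)e$. By (\ref{eq:intertwine}), $\Pi$ preserves $M_Q$. Since $s$ commutes with $P$, the maps $\bar s_Q$ and $\Pi$ commute on $M_Q$.

Let $\xi\in F\otimes M$ satisfy $\mu(\xi)=0$. Then $\Pi(\xi)\in(F\otimes D)\cap M_Q=F\otimes M$. It follows that $\Pi(\bar s_Q\xi)=\bar s_Q\Pi(\xi)\in F\otimes M$, and (\ref{eq:pole}) gives $\mu(\bar s_Q\xi)=0$. Apply this to $\xi=x^{-1}\otimes x-y^{-1}\otimes y$, for non-zero $x,y\in M$. We find that
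\begin{equation}
z=x^{-1}\,\bar s(x)\in D
\end{equation}
is independent of $x\in M\setminus\{0\}$. In other words, $\bar s$ is right multiplication by $z$. As $\bar s$ is $E$-linear, $z$ centralizes $E$. As $s$ is transcendental, so is $z$.\eop

\subsection{Proof of Theorem~\ref{th:K}}\label{sec:K}

Put $A=R\otimes F^{\op}$ and $B=D\otimes F^{\op}$. Note that $B\otimes_AX=D\otimes_RX$ for every $A$-module $X$, and that $\Tor_2^R=0$.

\medskip
a) Let $\cT$ be the class of $R$-modules $T$ with $D\otimes_RT=0=\Tor_1^R(D,T)$. It contains the torsion modules and is closed under extensions and direct sums. The image of a map between two of its members is a quotient of the first and a submodule of the second, hence is in $\cT$. By the long exact sequence, so are the kernel and the cokernel.

A finitely generated $T\in\cT$ is a torsion module. Indeed, in a presentation $0\to N\to R^m\to T\to0$, the module $N$ is free and $D\otimes_RN=D^m$. Consequently, if $T\in\cT$ is a submodule of a torsion module $T'$, then $T'/T$ is torsion, and so is $T$.

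By Theorem~\ref{th:cohn}, $D/R\in\cT$. Each column of a matrix $\sigma^{-1}$, with $\sigma\in\Sigma$, defines a map $R^m/R^m\sigma\to D/R$ whose image contains the classes of the entries of that column. So $D/R$ is the directed union of its torsion submodules.

\medskip
b) Let $S$ be a simple object of the category of torsion modules. We claim that $\End_R(S)=k$.

Put $S^\vee=\Ext^1_R(S,R)$. The dual of a resolution $0\to R^m\to R^m\to S\to0$ is a resolution of the right module $S^\vee$. This gives an isomorphism $\Hom_R(S,X)\simeq\Tor_1^R(S^\vee,X)$, natural in the torsion module $S$ and in the module $X$. On the other hand, with $n=|I|$, Lemma~\ref{lem:omega} gives an exact sequence
\[
0\to(R\otimes R)^{n-1}\to\bigoplus_{i\in I}R\otimes_{D_i}R\to R\to0,
\]
whose first term is the bimodule of the families $(\xi_i)\in(R\otimes R)^I$ with sum zero. It splits as a sequence of right modules, so that applying $-\otimes_RX$ yields a free resolution of $X$. We obtain a natural embedding
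\[
\Hom_R(S,X)\hookrightarrow(S^\vee)^{n-1}\otimes X.
\]
Take $X=S$, and let $\xi\ne0$ be the image of the identity. By naturality, the image of $\varphi\in\End_R(S)$ is $(\varphi^\vee\otimes1)\xi=(1\otimes\varphi)\xi$. By Lemma~\ref{lem:legs}, the skew field $\End_R(S)$ preserves a non-zero finite-dimensional $k$-subspace of $S$. It is thus finite-dimensional over $k$, and so equal to $k$.

\medskip
c) The $A$-modules whose underlying $R$-module is in $\cT$ form an abelian category $\cT_F$. For $S$ as in b), the object $S\otimes F$ of $\cT_F$ is simple. Indeed, let $T$ be a non-zero subobject. It meets $S\otimes V$ non-trivially for some finite-dimensional $k$-subspace $V\subset F$. The intersection is the kernel of $T\to S\otimes(F/V)$, so it is a torsion module by a). It therefore contains a copy of $S$. By b), this copy is $S\otimes f$ for some non-zero $f\in V$. Hence $T\supset S\otimes fF=S\otimes F$.

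Let $\cN$ be the class of the objects of finite length of $\cT_F$ whose composition factors are all of the form $S\otimes F$. It is closed under subobjects and quotients in $\cT_F$. Its members have resolutions $0\to A^m\to A^m\to T\to0$, so their Euler class in $K_0(A)$ is zero.

Let $P$ be a finitely generated projective $A$-module. Then $P\subset B\otimes_AP$, and the quotient is a direct summand of some $((D/R)\otimes F)^m$. By a), it follows that
\begin{equation}\label{eq:union}
(B\otimes_AP)/P\text{ is in $\cT_F$ and is a directed union of members of }\cN.
\end{equation}

\medskip
d) \textit{Injectivity.} Suppose that $[P]-[P']$ maps to zero. After adding a free module to both, we may assume that $B\otimes_AP=B\otimes_AP'=V$. By (\ref{eq:union}), there is an $A$-submodule $X\subset V$ containing $P+P'$ such that $X/P\in\cN$. Then $X$ is finitely generated and $V/X\in\cT_F$. So $X/P'$, the kernel of $V/P'\to V/X$, is a finitely generated subobject of $V/P'$. By (\ref{eq:union}) again, $X/P'\in\cN$. The Euler class of $X$ is therefore equal both to $[P]$ and to $[P']$.

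\medskip
e) \textit{Surjectivity.} Let $F$ be a curve field, so that $\Omega(F)$ is a projective $F\otimes F$-module. Every $D_i\otimes F$-module $X$ has the projective resolution
\[
0\to X\otimes_F\Omega(F)\to X\otimes F\to X\to0.
\]
By Theorem~\ref{th:bergman}, $A$ is left hereditary.

Let $B^m=V\oplus V'$. By (\ref{eq:union}), there is an $A$-module $X$ between $A^m$ and $B^m$, with $X/A^m\in\cN$, that contains generators of the $B$-module $V'$. We have $D\otimes_RX=B^m$. The finitely generated module $X_1=X/(X\cap V')$ embeds in the $D$-space $V$, so $\Tor_1^R(D,X_1)=0$. The image of $D\otimes_R(X\cap V')$ in $B^m$ is $V'$, so $D\otimes_RX_1\simeq V$.

Take a presentation $0\to N\to A^l\to X_1\to0$. Then $N$ is projective, and $0\to B\otimes_AN\to B^l\to V\to0$ is exact. Hence $B\otimes_AN$ is finitely generated. Write $N$ as a direct summand of a free module. Then $B\otimes_AN$, and with it $N$, involves only finitely many coordinates. So $N$ is finitely generated, and $[V]$ is the image of $[A^l]-[N]$.\eop

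\subsection{Proof of Theorem~\ref{th:unique}}\label{sec:unique}

a) \textit{The large factors.} Let $i\in I_0$. By rigidity, $D_i\subset uD'_ju^{-1}$ for some $u$ and $j$. By Lemma~\ref{lem:sub}, $j\in I'_0$, so in turn $D'_j\subset vD_lv^{-1}$ for some $v$ and $l$. Thus
\begin{equation}
D_i\subset uD'_ju^{-1}\subset(uv)D_l(uv)^{-1}.
\end{equation}
Lemma~\ref{lem:malnormal} gives $l=i$ and $uv\in D_i$, so both inclusions are equalities. By symmetry, each large $D'_j$ is conjugate to some $D_i$. By the same lemma, distinct large factors of one decomposition are never conjugate. This proves item~1.

From now on, $k$ is algebraically closed and $I,I'$ are finite.

\medskip
b) \textit{A common class in $K_0(D\otimes D^{\op})$.} Write $\mathbf 1=[D\otimes D^{\op}]$. For a curve field $K\subset D$, let $c_K\in K_0(D\otimes D^{\op})$ be the image of $[\Omega(K)]-[K\otimes K]$. For $i\in I_1$, the bimodule $\Omega_i$ is finitely generated and projective, with class $\mathbf 1+c_{D_i}$.

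Consider the kernel of the sum of the multiplication maps
\begin{equation}
\Delta=\ker\Bigl((D\otimes D)\oplus\bigoplus_{i\in I_0}D\otimes_{D_i}D\longrightarrow D\Bigr).
\end{equation}
The map $x\otimes y\mapsto xu^{-1}\otimes uy$ is a bimodule isomorphism from $D\otimes_{D_i}D$ to $D\otimes_{uD_iu^{-1}}D$, compatible with multiplication. By a), the two decompositions therefore give isomorphic bimodules $\Delta$.

To compute $\Delta$, replace each $D\otimes_{D_i}D$ by $D\otimes D$. The kernel so obtained is identified with $\Omega\oplus(D\otimes D)^{I_0}$ by $(\xi,(\xi_i))\mapsto(\xi+\sum\xi_i,(\xi_i))$. The bimodule $\Delta$ is its quotient by $\{(\sum\xi_i,(\xi_i)):\xi_i\in\Omega_i\}$. Lemma~\ref{lem:omega} then gives
\[
\Delta\simeq(D\otimes D)^{I_0}\oplus\bigoplus_{i\in I_1}\Omega_i.
\]
Comparing the two decompositions, we obtain
\begin{equation}\label{eq:class}
|I|\cdot\mathbf 1+\sum_{i\in I_1}c_{D_i}=|I'|\cdot\mathbf 1+\sum_{j\in I'_1}c_{D'_j}.
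\end{equation}

\medskip
c) \textit{Homomorphisms of Jacobians.} Let $\bJ=\prod_{i\in I_1}J_{D_i}$, with the product polarization. For a curve field $F$, Theorem~\ref{th:K} and (\ref{eq:pic}) provide a map, natural in $F$,
\begin{equation}
\rho_F:G(D,F)\simeq\bigoplus_{i\in I}G(D_i,F)\longrightarrow\bigoplus_{i\in I_1}G(D_i,F)=\bJ(F)/\bJ(k).
\end{equation}
Let $K\subset D$ be a curve field. Define $\alpha_K\in\bJ(K)/\bJ(k)=\Hom(J_K,\bJ)$ by applying $\rho_K$ to the image of $[\Omega(K)]$ in $G(D,K)$. We claim that, for every curve field $F$, the composite
\begin{equation}\label{eq:alpha}
J_K(F)/J_K(k)=G(K,F)\longrightarrow G(D,F)\xrightarrow{\ \rho_F\ }\bJ(F)/\bJ(k)
\end{equation}
is the map induced by $\alpha_K$.

Both maps are additive and natural in $F$. A point $x\in C_K(F)\setminus C_K(k)$ is an embedding $K\to F$, and the class of $x-x_0$ is the image of $[\Omega(K)]$ under the resulting map $G(K,K)\to G(K,F)$. So the two maps agree on such classes, by the definition of $\alpha_K$. Any element of $J_K(F)/J_K(k)$ becomes an integral combination of such classes over a finite extension $F_1$ of $F$. Since $\bJ(F)/\bJ(k)\to\bJ(F_1)/\bJ(k)$ is injective, the claim follows.

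\medskip
d) \textit{The polarization.} By Theorem~\ref{th:K} with $F=D$, the group $G_0=\bigoplus_{i\in I}G(D_i,D)$ is a subgroup of $G(D,D)$. Define a homomorphism
\begin{equation}
\Phi:G_0\to\bigoplus_{i\in I_1}\Hom(J_{D_i},\bJ)=\End(\bJ),\qquad
\Phi\bigl((\gamma_i)_{i\in I}\bigr)=\bigl(-\rho_{D_i}(\gamma_i^*)\bigr)_{i\in I_1}.
\end{equation}
Let $K\subset D$ be a curve field, and let $\alpha_i:J_K\to J_{D_i}$ be the components of $\alpha_K$. The class of $c_K$ in $G(D,D)$ comes from $G(D,K)=\bigoplus_iG(D_i,K)$, so it belongs to $G_0$. For $i\in I_1$, its component $\gamma_i$ is the image of $\alpha_i\in G(D_i,K)$. By (\ref{eq:dagger}), $\gamma_i^*$ is the image of $-\alpha_i^\dagger\in G(K,D_i)$ in $G(D,D_i)$. By (\ref{eq:alpha}), $-\rho_{D_i}(\gamma_i^*)=\alpha_K\alpha_i^\dagger$. Hence
\begin{equation}\label{eq:phi}
\Phi(c_K)=\alpha_K\,\alpha_K^\dagger.
\end{equation}

For $K=D_i$ with $i\in I_1$, the map $\alpha_K$ is the inclusion of $J_{D_i}$ in $\bJ$, and (\ref{eq:phi}) is the projection onto that factor. Let $\bJ'=\prod_{j\in I'_1}J_{D'_j}$, and let $\alpha:\bJ'\to\bJ$ be the sum of the $\alpha_{D'_j}$. Reducing (\ref{eq:class}) modulo $\mathbb Z\mathbf 1$ and applying $\Phi$, we get
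\begin{equation}
\mathrm{id}_{\bJ}=\sum_{j\in I'_1}\alpha_{D'_j}\,\alpha_{D'_j}^\dagger=\alpha\,\alpha^\dagger.
\end{equation}
So $\alpha^\dagger$ is injective and $\dim\bJ\le\dim\bJ'$. By symmetry the dimensions are equal. Then $\alpha^\dagger$ is surjective, and $\alpha^\dagger\alpha=\mathrm{id}_{\bJ'}$. This says that $\alpha$ is an isomorphism of principally polarized abelian varieties. Item~2 follows from Theorem~\ref{th:torelli}.

\medskip
e) \textit{The number of factors.} The duality $\gamma\mapsto\gamma^*$ on $K_0(D\otimes D^{\op})$ fixes $\mathbf 1$. It sends $c_K$ to $-c_K$: the ideal $\Omega(K)$ is invariant under the flip of $K\otimes K$, and $\Omega(K)\oplus\Omega(K)^{-1}$ is free of rank $2$ over this Dedekind domain. Adding (\ref{eq:class}) to its dual gives
\begin{equation}
2\,(|I|-|I'|)\cdot\mathbf 1=0.
\end{equation}
Assume that the $D_i$ are amenable. By Proposition~\ref{prop:Q}, each ring $D_i\otimes D^{\op}$ has invariant basis number, this property being left-right symmetric. So $[D_i\otimes D^{\op}]$ has infinite order in $K_0(D_i\otimes D^{\op})$. By Theorem~\ref{th:bergman}, $[R\otimes D^{\op}]$ has infinite order, and by Theorem~\ref{th:K} so has $\mathbf 1$. Hence $|I|=|I'|$.\eop

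\subsection{Proof of the Corollaries}\label{sec:cor}

-- Proof of Theorems~\ref{th:large} and~\ref{th:main}. Identify the two coproducts by the given isomorphism, and discard any factor equal to $k$. By Theorem~\ref{th:amenable}, we are in Framework~\ref{frame}. Theorem~\ref{th:large} is then item~1 of Theorem~\ref{th:unique}. In the situation of Theorem~\ref{th:main}, items~1 and~2 match all the factors that are not isomorphic to $k(x)$. By item~3, the two sides have the same number of factors isomorphic to $k(x)$. The converse is clear.\eop

\noindent
-- Proof of Corollary~\ref{cor:GK}. The algebra $A$ is a domain whose finitely generated subalgebras have polynomial growth. So it is an amenable Ore domain, and the subfield $E$ that it generates is its quotient skew field, which is amenable \cite[\S2]{Ele06}. The subalgebras of a one-dimensional skew field have Gelfand--Kirillov dimension at most $1$, so $E$ is large. A commutative field of transcendence degree at least $2$ is also amenable and large. In both cases Theorem~\ref{th:amenable} applies.\eop

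\noindent
-- Proof of Corollary~\ref{cor:cancel}. Write $U=k(x_1)\circ\cdots\circ k(x_r)$. By Theorem~\ref{th:main}, the factors different from $k$ are the same on the two sides, with multiplicities. Removing $r$ copies of $k(x)$ from each list leaves $E\simeq E'$.\eop

\end{document}
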